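\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{From the Komar mass on the AdS brane to an equipartition inequality and the positivity of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Komar mass on a Randall--Sundrum brane contains the projected Weyl tensor of the bulk, which obeys no energy condition and is not determined by the brane equations. We control its total contribution for static isolated systems in an $(n+1)$-dimensional bulk, $n\geq4$, without assuming spatial symmetry or weak fields. When the trace of the brane stress tensor is non-positive, we obtain an exact mass formula in which the Weyl term is replaced by a volume deficit of definite sign. For a black hole on an empty $3$-brane it gives $M<2TS$, where $S$ is the entropy of the full bulk horizon; the black string attains the constant. A second bound needs no condition on the pressure. It shows that the Weyl contribution is strictly negative for a star of non-negative density obeying the strong energy condition. Finally, when the bulk is spin, we prove that $M\geq0$ whenever the energy density of the brane matter is non-negative.
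\end{abstract}
\maketitle

\section{Introduction}

Black holes carry an entropy and a temperature \cite{Bek,Haw}, and the Smarr formula ties both to their mass \cite{Smarr,BCH}. Jacobson reversed this logic and recovered the Einstein equations as an equation of state \cite{Jac}. Padmanabhan then observed that the active gravitational mass of a static system takes the form of an equipartition law, $M=\frac12NT$, for $N$ degrees of freedom on a surface \cite{Pad}. The same law underlies Verlinde's entropic force \cite{Ver}. In both approaches the energy that is shared out is the Komar mass \cite{Komar}, which in general relativity is a horizon term plus an integral of the local matter variables.

On a Randall--Sundrum (RS) brane \cite{RS} this last property is lost. The effective Einstein equations contain a term quadratic in the matter and a projection $E_{\mu\nu}$ of the bulk Weyl tensor \cite{SMS}. The entropic derivations of Refs.~\cite{Ling,Shey} used a Komar mass with the quadratic term only. Moradpour and Sheykhi \cite{MS} derived the higher-dimensional field equations from equipartition and wrote down the full Komar mass on the brane, including $E_{\mu\nu}$. Their formula leaves the Weyl term unevaluated. Since $E_{\mu\nu}$ can violate the energy conditions \cite{Vol}, the formula by itself gives neither the sign nor the size of the mass.

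Several things are known about this mass. The linearized field is explicit \cite{GT,GKR}, and the conservation of the ADM energy on the brane was studied in Ref.~\cite{SSM}. Stars have been analyzed from the brane equations \cite{GM} and by solving the bulk numerically \cite{Wis}. Localized black holes have been constructed numerically \cite{FW,ACPY}; the small ones are five-dimensional in character, while the large ones approach the thermodynamics of the black string \cite{CHR}. Fraser and Eardley proved a first law for static RS black holes \cite{FE}, in which the thermodynamic volume is left undetermined. Witten's spinor method \cite{Wit} has been applied to domain walls \cite{FNSS,LSS}. Almaraz and de Lima proved positive mass theorems for domains of hyperbolic space, including those bounded by a horosphere \cite{AdL}, under the fall-off of asymptotically hyperbolic geometry. The field of a massive body on the brane decays more slowly than that. We know of no earlier nonlinear bound on the RS mass in terms of the brane matter and the horizon entropy.

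Our tools come from comparison geometry. We use the volume estimates of Heintze, Karcher and Kasue \cite{HK,Kas}, and Brendle's idea of applying such an estimate in the optical metric \cite{Bre}. Shiromizu and Ida noticed that staticity gives a sign to the shear of the geodesics normal to a brane, and used this locally \cite{SI}. Related rigidity results for static manifolds with boundary are in Ref.~\cite{Med}, and free energy bounds for static AdS spaces with a closed conformal boundary are in Refs.~\cite{GW,HW}. On the RS brane the volumes being compared are both infinite. The main new step is to show that their finite difference measures the Komar mass.

In this paper we first express the Komar mass on the brane through the matter, the horizon entropy and this volume deficit. The result is the exact formula (\ref{exact}) and the bound (\ref{boundI}). We then use light rays to obtain a second bound, Eq.~(\ref{boundII}), which holds for arbitrary pressures. Next we prove that the mass is non-negative, Eq.~(\ref{positive}). Finally, we apply these results to the equipartition law and compare them with the masses of Refs.~\cite{Ling,Shey,MS}.

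\section{Komar mass on the brane in $(n+1)$-dimensions}

Consider a static $Z_2$-symmetric bulk, one half of which has the metric
\begin{equation}
ds^2=-V^2dt^2+g_{ab}dx^adx^b .
\end{equation}
Here $g$ is a Riemannian metric on a manifold $\Sigma$ of dimension $n\geq4$, and $n=4$ describes the usual $3$-brane. We set the AdS radius to one. The bulk equations are
\begin{equation}\label{static}
\nabla_a\nabla_bV=V(R_{ab}+ng_{ab}),\qquad \Delta V=nV ,
\end{equation}
so the scalar curvature of $g$ is $-n(n-1)$. The tension $\lambda$ takes its RS value, which is the case $Q=0$ of Ref.~\cite{MS}. The gravitational couplings of the bulk and the brane then obey
\begin{equation}
\kappa_{n+1}=\frac{2(n-1)}{\lambda},\qquad \kappa_n=\frac{n-2}{2}\,\kappa_{n+1},
\end{equation}
with $\kappa_4=8\pi G_N$.

The brane, with metric $q_{\mu\nu}$, meets $\Sigma$ in a boundary $\mathcal B$ with outward unit normal $\nu$. Its matter $\tau_{\mu\nu}$ has density $\rho$ and mean pressure $p$, and the stresses need not be isotropic. The junction condition is \cite{SMS}
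\begin{equation}\label{israel}
K_{\mu\nu}=q_{\mu\nu}+\frac{1}{\lambda}\left[(n-1)\tau_{\mu\nu}-\tau q_{\mu\nu}\right].
\end{equation}
Its spatial trace and its time component give the mean curvature $H$ of $\mathcal B$ and the normal derivative of $V$,
\begin{equation}\label{junction}
H=(n-1)\Big(1+\frac{\rho}{\lambda}\Big),\qquad
\alpha\equiv\frac{\partial_\nu V}{V}=1-\frac{w}{\lambda},\qquad
w\equiv(n-2)\rho+(n-1)p .
\end{equation}

We call the system \emph{isolated} if the following two conditions hold, and we assume them throughout.

(i) $\Sigma$ and $\mathcal B$ are connected, all fields are smooth up to the boundary, and $\tau_{\mu\nu}$ has compact support. The lapse $V$ is positive except on a compact horizon $\mathcal H$, which may be empty or disconnected, and $\partial\Sigma=\mathcal B\cup\mathcal H$. The horizon is bifurcate, so that reflection through $\mathcal H$ extends $\Sigma$ to a smooth manifold $\hat\Sigma$ with boundary $\hat{\mathcal B}$. If $\mathcal H$ is empty, then $\hat\Sigma=\Sigma$.

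(ii) Outside a compact core, $\Sigma$ is an end $\{z\geq1,\ \hat r\geq r_0\}$ with coordinates $(x^i,z)$, where $r=|x|$ and $\hat r^2=r^2+z^2$. The brane is at $z=1$, and
\begin{equation}\label{falloff}
V=\frac{\tilde V}{z},\qquad g=\frac{\tilde g}{z^2},\qquad \tilde g=\delta+h,\qquad
\partial^k(\tilde V-1),\ \partial^kh=O(\hat r^{3-n-k})\quad(0\leq k\leq3).
\end{equation}
This is the fall-off of the linearized field of a localized source \cite{GT,GKR}, in coordinates in which the brane is straight.

On a component of $\mathcal H$ with area $A_I$ and temperature $T_I$ we have $|\nabla V|=2\pi T_I$. Counting both halves of the bulk, its entropy is $S_I=4\pi A_I/\kappa_{n+1}$. We write $TS$ for $\sum_IT_IS_I$, so that
\begin{equation}\label{TS}
\sum_I2\pi T_IA_I=\frac{n-1}{\lambda}\,TS .
\end{equation}
With $V_0(x)=V(x,1)$, the Komar mass measured on the brane is
\begin{equation}\label{komar}
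M=\frac{n-2}{(n-3)\kappa_n}\,F=\frac{\lambda F}{(n-1)(n-3)},\qquad
F=\lim_{r\to\infty}\oint\partial_iV_0\,dS^i .
\end{equation}
For $n=4$ this is the equipartition energy $\frac12\oint T\,dN$ of a distant screen on the brane \cite{Ver}.

To recover the formula of Ref.~\cite{MS}, split $\Delta V$ into its tangential and normal parts on $\mathcal B$. Equation (\ref{static}) gives $\Delta_{\mathcal B}V=-V(R_{ab}\nu^a\nu^b+H\alpha)$. For a static observer $u^\mu$ one has $E_{\mu\nu}u^\mu u^\nu=R_{ab}\nu^a\nu^b+n-1$. Using Eq.~(\ref{junction}) and integrating, we find, in the absence of horizons,
\begin{equation}\label{MSmass}
M=\frac{1}{n-3}\int_{\mathcal B}V\Big(w-\rho+\frac{\rho w}{\lambda}\Big)+M_E,\qquad
M_E=-\frac{\lambda}{(n-1)(n-3)}\int_{\mathcal B}VE_{\mu\nu}u^\mu u^\nu .
\end{equation}
For $n=4$ the first integrand is $V[\rho+3p+\rho(2\rho+3p)/\lambda]$. This is the mass used in Refs.~\cite{Ling,Shey}, and $M_E$ is the term added in Ref.~\cite{MS}.

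We need two consequences of the fall-off. The first concerns $m=|\nabla\ln z|=(\tilde g^{zz})^{1/2}$. At $z=1$ we have $\alpha=m-m^{-1}\tilde g^{za}\partial_a\ln\tilde V$, and $\alpha=1$ outside the matter. Hence $m-1=O(r^{2-n})$ and $\partial_im=O(r^{1-n})$ on the brane. Integrating in $z$ where $z\leq r$, and using Eq.~(\ref{falloff}) directly where $z\geq r$, we obtain
\begin{equation}\label{m}
m-1=O(z\hat r^{2-n}),\qquad \partial_im=O(z\hat r^{1-n}).
\end{equation}

The second concerns the Weyl tensor, which is divergence-free in an Einstein bulk. For the rescaled spacetime metric $z^2ds^2$ this reads
\begin{equation}
(n-2)\,\tilde C^A{}_{BCD}\,\partial_Az=z\,\tilde\nabla_A\tilde C^A{}_{BCD}=O(z\hat r^{-n}).
\end{equation}
Thus $E_{\mu\nu}=O(r^{-n})$. Outside the matter the Ricci tensor of $q_{\mu\nu}$ equals $-E_{\mu\nu}$. Therefore $\partial_i\partial_iV_0=O(r^{-n})$, so the limit $F$ exists, and the Einstein tensor of $\mathcal B$ is $G_{ij}=\partial_i\partial_jV_0+O(r^{-n})$. If $F(r)$ denotes the flux at radius $r$, then $\oint r\,\partial_r^2V_0\,dS=rF'(r)-(n-2)F(r)$, which tends to $-(n-2)F$. The expression for the ADM integral in terms of the Einstein tensor \cite{MT} now gives
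\begin{equation}\label{adm}
\lim_{r\to\infty}\oint(\partial_jh_{ij}-\partial_ih_{jj})\,dS^i
=-\frac{2}{n-3}\lim_{r\to\infty}\oint G_{ij}x^idS^j=2\kappa_nM .
\end{equation}
As in general relativity \cite{Beig}, the Komar and ADM masses agree.

We now sweep out the bulk by curves leaving the brane. Let $y$ be the distance from $\mathcal B$ in the metric $g$, and let $s$ be the distance in the optical metric $g/V^2$. We label the two cases by $\sigma=0$ and $\sigma=1$. A \emph{ray} is a geodesic that leaves a point $x\in\mathcal B$ normally, followed for as long as it minimizes the distance.

In a complete manifold with boundary, almost every point lies on exactly one ray, and the distance is smooth near such a point \cite{HK,Kas,Sak}. This applies for $\sigma=1$ because the horizon is at infinite optical distance. For $\sigma=0$ we apply it to $\hat\Sigma$. A ray ending off $\mathcal H$ never meets $\mathcal H$. Indeed, if it crossed $\mathcal H$ transversally, reflection would produce a broken minimizer. If it were tangent to $\mathcal H$, or started on it, it would remain in this totally geodesic surface. In both cases we denote by $\mathbf t$ the $g$-unit tangent of the ray, and by $\mathcal A$ the transverse $g$-area element, normalized to one on the brane.

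For $\sigma=0$ we assume the trace condition
\begin{equation}\label{trace}
\rho\geq(n-1)p,\qquad\text{that is,}\qquad k\equiv\frac{H+\alpha}{n}=1+\frac{\rho-(n-1)p}{n\lambda}\geq1 .
\end{equation}
Put $j=V\mathcal A/V(x)$. Then $K=-j'/j$ is the mean curvature of the timelike surface $y={\rm const}$, and $K(0)=nk$. By staticity, $K^\mu{}_\nu$ consists of a time component and a symmetric spatial block, so its eigenvalues are real. The Riccati equation therefore gives
\begin{equation}\label{riccati}
K'=K^\mu{}_\nu K^\nu{}_\mu-n\geq\frac{K^2}{n}-n .
\end{equation}
It follows that $K\geq n$ along the ray. It also follows that $(j^{1/n})''\leq j^{1/n}$, and hence $j\leq(\cosh y-k\sinh y)^n$. If $y_c(x)\leq\infty$ is the length of the ray, we get
\begin{equation}\label{W}
W(x)\equiv n\int_0^{y_c(x)}j\,dy\ \leq\ \Psi(k)\equiv n\int_0^{{\rm arcoth}\,k}(\cosh y-k\sinh y)^ndy\ \leq\ 1 .
\end{equation}
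The quantity $W(x)$ is the bulk spacetime volume behind a unit volume of the brane, relative to its value in the RS vacuum. For later use we set $\omega=G=V\mathcal A$.

For $\sigma=1$ we assume only $\rho>-\lambda$. The rays are now projections of null geodesics, with affine parameter $v$ given by $dv=V^2ds$ and $v=0$ on the brane. Initially $d\ln\mathcal A/dv=-H/V(x)$. The Raychaudhuri equation in the Einstein bulk then gives
\begin{equation}
\frac{d\ln\mathcal A}{dv}\leq-\frac{n-1}{v_*-v},\qquad v<v_*\equiv\frac{\lambda V(x)}{\lambda+\rho}.
\end{equation}
In this case we set $\omega=\mathcal A$ and $G=(v_*-v)\mathcal A$.

Let a prime denote $d/dy$ or $d/dv$, respectively. In both cases $V\,d{\rm vol}$ equals $\omega$ times the product of the parameter measure and the measure on $\mathcal B$, and
\begin{equation}
G\geq0,\qquad -G'\geq n\omega .
\end{equation}
Define $Y=(G/\mathcal A)\,\mathbf t$. Let $f\geq0$ be a Lipschitz function of compact support which equals one near $\mathcal H$. Integration by parts along each ray yields
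\begin{equation}\label{rays}
\int_\Sigma(Y\cdot\nabla f-nVf)=-\int_{\mathcal B}Gf+D[f],\qquad
D[f]=\int_{\mathcal B}\Big[(Gf)_{\rm end}+\int_{\rm ray}(-G'-n\omega)f\Big]\geq0 .
\end{equation}
On the other hand, $\Delta V=nV$ and Eq.~(\ref{TS}) give
\begin{equation}
\int_\Sigma(\nabla V\cdot\nabla f+nVf)=\int_{\mathcal B}\alpha Vf-\frac{n-1}{\lambda}\,TS .
\end{equation}
In the sum of these two equations the bulk volume cancels. With $J=\nabla V+Y$,
\begin{equation}\label{master}
-\int_\Sigma J\cdot\nabla f=\frac{n-1}{\lambda}\,TS+\int_{\mathcal B}(G-\alpha V)f-D[f].
\end{equation}
The brane integrand vanishes outside the matter. It remains to evaluate the left side as $f\to1$.

Below, $C$ denotes constants independent of the cutoff. Let $\hat z=e^y$ for $\sigma=0$ and $\hat z=1+s$ for $\sigma=1$. In the end,
\begin{equation}\label{height}
C^{-1}z\leq\hat z\leq Cz .
\end{equation}
For $\sigma=1$ this holds because the optical metric is uniformly Euclidean there. For $\sigma=0$, a vertical path gives $y\leq\ln z+C$. Conversely, every path to the brane must descend within the end to $z\leq r_0$, and $m\leq1+C/z$ then gives $y\geq\ln z-C$.

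Fix a smooth non-increasing function $\chi$ which equals one on $(-\infty,1]$ and zero on $[2,\infty)$. For large $R$ put
\begin{equation}\label{cutoff}
f=\chi_R\,\zeta,\qquad \chi_R=\chi(r/R),\qquad \zeta=\chi(\hat z/Z),\qquad Z=R^{1-1/(2n)},
\end{equation}
in the end, and $\chi_R=\zeta=1$ in the core. Where $\nabla\zeta\neq0$, the height $z$ is comparable with $Z$, and we have $|\nabla\zeta|\leq C$ and $|\nabla V|\leq C/z$. Hence
\begin{equation}\label{top}
\Big|\int\chi_R\nabla V\cdot\nabla\zeta\Big|\leq CR^{n-1}Z^{-n}=CR^{-1/2}.
\end{equation}
For $\sigma=0$ the same estimate holds with $Y$ in place of $\nabla V$, because $|Y|=V$. For $\sigma=1$ we use instead that $-Y\cdot\nabla\zeta\geq0$, since $\hat z$ increases along the rays.

The remaining term is $\Phi_R=-\int\zeta J\cdot\nabla\chi_R$, which involves only points $P=(x,z)$ with $R\leq r\leq2R$ and $z\leq CZ$. Write $\epsilon=R^{3-n}\leq1/R$ and $L=\ln R$. We claim that the ray from the brane to $P$ stays within Euclidean distance $R/2$ of $P$.

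For $\sigma=1$ this is clear, as its length is $O(Z)$. For $\sigma=0$, follow the ray backwards and suppose that it first reaches that distance at a point of height $z'$. The hyperbolic distance between the two points is at least $\ln(R^2/4zz')$. Thus
\begin{equation}
y(P)\geq(1-C\epsilon)\ln\frac{R^2}{4zz'}+\ln z'-C\geq\ln\frac{R^2}{z}-C .
\end{equation}
This contradicts Eq.~(\ref{height}), because $z/R\to0$. The claim follows. In particular, the ray starts outside the matter, and along it $\partial^kh$ and $\partial^k(\tilde V-1)$ are $O(\epsilon R^{-k})$.

Introduce $\theta_a=z\partial_ay$ or $\theta_a=\tilde V\partial_as$, so that $\tilde g^{ab}\theta_a\theta_b=1$. The tangential momenta $\partial_iy$ and $\partial_is$ vanish on the brane. They obey Hamilton's equations
\begin{equation}\label{hamilton}
\frac{d}{dy}\partial_iy=-\frac12\partial_i\tilde g^{ab}\theta_a\theta_b,\qquad
\frac{d}{ds}\partial_is=-\partial_i\ln\tilde V-\frac12\partial_i\tilde g^{ab}\theta_a\theta_b .
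\end{equation}
The right sides are $O(\epsilon/R)$, so a first integration gives $\theta_i=O(zL\epsilon/R)$ in both cases. We insert this in the normalization of $\theta$, note that $\theta_z>0$ by continuity, and use Eq.~(\ref{m}). The result is
\begin{equation}\label{theta}
\theta_z=1+O(z\epsilon/R),\qquad
\partial_i\tilde g^{ab}\theta_a\theta_b=\theta_z^2\,\partial_im^2+O(zL\epsilon^2/R^2)=O(z\epsilon/R^2).
\end{equation}
For $\sigma=0$, a second integration of Eq.~(\ref{hamilton}), with $z$ comparable to $e^y$, gives
\begin{equation}
\partial_iy=O(z\epsilon/R^2).
\end{equation}

For $\sigma=1$, the ray has Euclidean length $O(z)$. Along it, therefore, $\partial_i\ln\tilde V=\partial_iV_0(x)+O(z\epsilon/R^2)$. At each point of the ray, with $z$ now its own height, we also have $dz/ds=\tilde V[1+O(z\epsilon/R)]$ and $\tilde V=v_*+O(z\epsilon/R)$. Consequently $s=z-1+O(z\epsilon)$ and $dv=v_*z^{-2}[1+O(z\epsilon/R)]dz$. Integrating, we find
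\begin{equation}
\partial_is=-(z-1)\,\partial_iV_0+O(z^2\epsilon/R^2),\qquad v_*-v=V+O(L\epsilon/R).
\end{equation}

Now $Y_a=V\theta_a/z$ for $\sigma=0$ and $Y_a=(v_*-v)\theta_a/z$ for $\sigma=1$, while $\partial_i\tilde V=\partial_iV_0+O(z\epsilon/R^2)$. The leading terms of $J_z$ cancel, and the two cases combine into
\begin{equation}
J_i=z^{-1-\sigma}\partial_iV_0+O(\epsilon/R^2),\qquad J_z=O\big(L\epsilon/(zR)\big).
\end{equation}
Since $\tilde g^{zi}=O(\epsilon)$, it follows that
\begin{equation}
J\cdot\nabla\chi_R\ d{\rm vol}=z^{2-n}\left[z^{-1-\sigma}\partial_iV_0+O(L\epsilon/R^2)\right]\partial_i\chi_R\,dz\,d^{n-1}x .
\end{equation}
The error integrates to $O(L/R)$. Moreover, $-\int\partial_iV_0\,\partial_i\chi_R\,d^{n-1}x\to F$, and $\zeta=1$ for $z\leq Z/C$. We arrive at
\begin{equation}\label{flux}
\lim_{R\to\infty}\Phi_R=F\int_1^\infty z^{1-n-\sigma}dz=\frac{F}{n-2+\sigma}.
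\end{equation}

Take $\sigma=0$ first. The square bracket in Eq.~(\ref{rays}) lies between $0$ and $V(1-W)$, and it tends to $V(1-W)$ for each $x$. By Fatou's lemma, $D[f]\to\int_{\mathcal B}V(1-W)$. We substitute this and Eq.~(\ref{flux}) in Eq.~(\ref{master}), and use Eq.~(\ref{komar}). \emph{For every static isolated system with $\rho\geq(n-1)p$, we obtain}
\begin{equation}\label{exact}
M=\frac{n-2}{n-3}\left\{TS+\frac{1}{n-1}\int_{\mathcal B}V\big[w-\lambda(1-W)\big]\right\},
\end{equation}
\emph{and therefore, by Eq.~(\ref{W}),}
\begin{equation}\label{boundI}
M\leq\frac{n-2}{n-3}\left\{TS+\frac{1}{n-1}\int_{\mathcal B}V\big[w-\lambda(1-\Psi(k))\big]\right\}.
\end{equation}
Since $\Psi(1)=1$, the last integral extends over the matter only.

Suppose that equality holds in Eq.~(\ref{boundI}). Then $W=\Psi(k)$ almost everywhere, so almost every ray saturates Eq.~(\ref{riccati}) and $K_{\mu\nu}$ is pure trace along it. By Eq.~(\ref{israel}), $\tau_{\mu\nu}$ is a multiple of $q_{\mu\nu}$. Conservation makes the factor constant, and compact support makes it zero. Thus $k=1$, almost every ray is infinite, and $V=V(x)e^{-y}$ along it.

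An infinite ray enters the end, where $Ve^y\geq C^{-1}$ by Eq.~(\ref{height}). Hence $V\geq C^{-1}e^{-y}$ on all of $\Sigma$, which excludes a horizon. A limit of infinite rays is infinite, so the bulk is $dy^2+e^{-2y}q_{\mu\nu}dx^\mu dx^\nu$ with $q_{\mu\nu}$ Ricci flat. Then $V$ is harmonic on $\mathcal B$ and tends to one, so $V=1$ there. Consequently $\mathcal B$ is Ricci flat and asymptotically flat, and is Euclidean by volume comparison. \emph{Equality in Eq.~(\ref{boundI}) thus holds only for the RS vacuum.}

Now take $\sigma=1$. We use $D[f]\geq0$, $-Y\cdot\nabla\zeta\geq0$ and $G=\lambda V/(\lambda+\rho)$ on the brane. Equations (\ref{master}), (\ref{top}) and (\ref{flux}) show that \emph{every static isolated system with $\rho>-\lambda$ satisfies}
\begin{equation}\label{boundII}
M\leq\frac{n-1}{n-3}\,TS+\frac{1}{n-3}\int_{\mathcal B}V\Big(w-\rho+\frac{\rho^2}{\lambda+\rho}\Big).
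\end{equation}
No condition on the pressure enters here.

We turn to the lower bound. Assume that $\rho\geq0$ and that $\Sigma$, and hence $\hat\Sigma$, is spin. We follow Witten's method \cite{Wit} on $\hat\Sigma$, with the MIT bag boundary condition as in Ref.~\cite{AdL}. Clifford multiplication obeys $X\cdot X\cdot=-|X|^2$. Define
\begin{equation}
\nabla^\pm_X=\nabla_X\pm\frac i2X\cdot,\qquad
\mathcal D^\pm=e_a\cdot\nabla^\pm_{e_a},\qquad
U^\pm(X)={\rm Re}\,\langle(\nabla_X^\pm+X\cdot\mathcal D^\pm)\psi,\psi\rangle .
\end{equation}
As the scalar curvature is $-n(n-1)$, the Lichnerowicz formula reads
\begin{equation}\label{lich}
{\rm div}\,U^\pm=|\nabla^\pm\psi|^2-|\mathcal D^\pm\psi|^2 .
\end{equation}
On the brane, $\nabla_\nu^\pm+\nu\cdot\mathcal D^\pm=\mathcal D_{\mathcal B}-H/2\mp\frac12(n-1)\,i\nu\cdot$, where the tangential Dirac operator $\mathcal D_{\mathcal B}$ anticommutes with $\nu\cdot$. If $i\nu\cdot\psi=\mp\psi$ there, Eq.~(\ref{junction}) gives
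\begin{equation}\label{bdry}
U^\pm(\nu)=-\frac{n-1}{2\lambda}\,\rho\,|\psi|^2\leq0 .
\end{equation}
Let $\mathcal C^\pm$ be the space of smooth, compactly supported spinors with this boundary condition. By Eqs.~(\ref{lich}) and (\ref{bdry}), the $L^2$ norms obey
\begin{equation}\label{coercive}
\|\nabla^\pm\varphi\|\leq\|\mathcal D^\pm\varphi\|,\qquad\varphi\in\mathcal C^\pm .
\end{equation}

In an end, choose the orthonormal frame $e_a=z\tilde e_a$ as follows. The vector $e_n$ is the upward normal to $z={\rm const}$, so that $e_n=-\nu$ on the brane. The $\tilde e_i$ are obtained from $\partial_i$ by the inverse symmetric square root of the matrix $\tilde g_{ij}$. The conformal transformation law of the spin connection gives
\begin{equation}\label{conformal}
\nabla^+_X(z^{-1/2}\xi)=z^{-1/2}\Big[\tilde\nabla_X\xi+\frac12X\cdot(m\,e_n\cdot+\,i)\xi\Big].
\end{equation}
Let $\xi_0$ be a constant unit spinor with $ie_n\cdot\xi_0=\xi_0$. Let $\psi_0$ be $z^{-1/2}\xi_0$ far out in one end, cut off smoothly to zero elsewhere. By Eqs.~(\ref{m}) and (\ref{conformal}), $|\nabla^+\psi_0|=O(z^{1/2}\hat r^{2-n})$, which is square integrable.

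To find the flux of $U^+$ for $\psi_0$, note that a product containing an odd number of the $e_i$ anticommutes with $e_n$, and so has zero expectation value in $\xi_0$. This removes from $U^+(e_i)$ the term containing $m-1$, as well as the products of four distinct frame vectors that include $e_n$. Products of two distinct frame vectors have zero real part. The products of four distinct $e_i$ have coefficients $O(h\,\partial h)$ in our frame. What remains, on the support of $\zeta\nabla\chi_R$, is
\begin{equation}
U^+(e_i)=-\frac12{\rm div}_{\tilde g}\,\tilde e_i+O(\epsilon^2/R)
=\frac14(\partial_jh_{ij}-\partial_ih_{jj})\big|_{z=1}+O(z\epsilon/R^2).
\end{equation}
In the last step we used Eq.~(\ref{m}) for the term $\tilde e_i(\ln m)$ in the divergence.

Take the cutoff (\ref{cutoff}) with $\hat z=z$. Since $|U^+|=O(\hat r^{2-n})$, the term with $\nabla\zeta$ is $O(R^{n-1}Z^{3-2n})$ and vanishes in the limit. So does the term $U^+(e_n)\,e_n(\chi_R)$, because $e_n(\chi_R)=O(z\epsilon/R)$. By Eq.~(\ref{adm}), the total flux is
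\begin{equation}
\frac14\,(2\kappa_nM)\int_1^\infty z^{1-n}dz=\frac{n-1}{2\lambda}\,M .
\end{equation}
Integrating Eq.~(\ref{lich}), we find, for $\psi=\psi_0+\varphi$ with any $\varphi\in\mathcal C^+$,
\begin{equation}\label{witten}
M=\int_{\hat{\mathcal B}}\rho|\psi|^2+\frac{2\lambda}{n-1}\left(\|\nabla^+\psi\|^2-\|\mathcal D^+\psi\|^2\right).
\end{equation}

To remove the last term, we use the collars $\mathcal K=\{r\geq r_1,\ 1\leq z\leq2\}$ of the ends, with $r_1$ large. Suppose that a nonzero spinor satisfies $\nabla^\pm\eta=0$ and $i\nu\cdot\eta=\mp\eta$. Then $X(|\eta|^2)=\mp\langle iX\cdot\eta,\eta\rangle$. For unit $X$ this is bounded by $|\eta|^2$, and it vanishes when $X$ is tangent to the brane. Such a spinor is therefore nowhere zero, and \emph{its norm has a positive lower bound on every collar}.

Now let $\eta\in L^2$ be orthogonal to $\mathcal D^+\mathcal C^+$. It is a weak solution of $\mathcal D^-\eta=0$ with the adjoint condition $i\nu\cdot\eta=\eta$. This local boundary condition is elliptic, so $\eta$ is smooth up to the boundary \cite{HMR,BB}. Since $\hat\Sigma$ is complete, there are compactly supported functions $f_l\to1$ with $\sup|\nabla f_l|\to0$. Equation (\ref{coercive}) gives $\|\nabla^-(f_l\eta)\|\leq\|\nabla f_l\cdot\eta\|\to0$, so that $\nabla^-\eta=0$. A collar has infinite volume, and hence $\eta=0$. Thus $\mathcal D^+\mathcal C^+$ is dense in $L^2$, and we can choose $\varphi_l\in\mathcal C^+$ with $\|\mathcal D^+(\psi_0+\varphi_l)\|\to0$. Equation (\ref{witten}) already gives $M\geq0$.

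For strict positivity we need the limit of this sequence. On a collar, write $\varphi\in\mathcal C^+$ as $z^{-1/2}\xi$, and let $\xi_-$ be the part of $\xi$ with $ie_n\cdot\xi_-=-\xi_-$. Equations (\ref{m}) and (\ref{conformal}) imply
\begin{equation}
|\partial\xi|\leq C\big(|\nabla^+\varphi|+|\xi_-|+r^{-2}|\xi|\big).
\end{equation}
Since $\xi_-=0$ at $z=1$, Gronwall's inequality in $z$ gives $\|\xi_-\|_{\mathcal K}\leq C(\|\nabla^+\varphi\|+\|r^{-2}\xi\|_{\mathcal K})$. Hardy's inequality in the $n-1\geq3$ variables $x^i$ gives $\|\xi/r\|_{\mathcal K}\leq C\|\partial\xi\|_{\mathcal K}$. For large $r_1$ these combine to
\begin{equation}
\|\varphi/r\|_{\mathcal K}\leq C\|\nabla^+\varphi\| .
\end{equation}
By connectedness and the Poincar\'e inequality, $\|\nabla^+\varphi\|$ then controls the $H^1$ norm on every compact set.

By Eq.~(\ref{coercive}), $\nabla^+\varphi_l$ is a Cauchy sequence. Hence $\psi_0+\varphi_l$ converges locally in $H^1$ to a spinor $\psi$, with $(\psi-\psi_0)/r$ square integrable on every collar. This spinor is nonzero, because $\psi_0/r$ is not square integrable on its collar. Passing to the limit in Eq.~(\ref{witten}), we conclude that \emph{every static isolated system with $\rho\geq0$ and a spin bulk satisfies}
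\begin{equation}\label{positive}
M=\int_{\hat{\mathcal B}}\rho|\psi|^2+\frac{2\lambda}{n-1}\|\nabla^+\psi\|^2\geq0 .
\end{equation}
If $M=0$, then $\nabla^+\psi=0$, so $\psi$ has no zeros and $\rho\equiv0$. There is also no horizon. Otherwise $\hat\Sigma$ would have a second end, on whose collar $|\psi|$ would be bounded below while $\psi/r$ is square integrable. \emph{Thus $M>0$ whenever there is a horizon or $\rho\not\equiv0$.} If there is neither matter nor a horizon, Eqs.~(\ref{boundI}) and (\ref{positive}) force equality in the former. The RS vacuum is therefore the only such solution with a spin bulk.

Let us now specialize to the $3$-brane. The two upper bounds become
\begin{align}
M&\leq2TS+\frac23\int_{\mathcal B}V\big[2\rho+3p-\lambda(1-\Psi)\big]&&(\rho\geq3p),\label{four1}\\
M&\leq3TS+\int_{\mathcal B}V\Big(\rho+3p+\frac{\rho^2}{\lambda+\rho}\Big)&&(\rho>-\lambda),\label{four2}
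\end{align}
where $k=1+(\rho-3p)/4\lambda$ and
\begin{equation}
\Psi(k)=k-\frac32k(k^2-1)+\frac32(k^2-1)^2\,{\rm arcoth}\,k .
\end{equation}
Since $\Psi'(1)=-2$, both matter terms reduce to the Tolman mass $\int V(\rho+3p)$ at first order in $\rho/\lambda$ and $p/\lambda$. They are thus exact at leading order for weak sources. At high density they grow only linearly in $\rho$ and $p$, although the local density in Eq.~(\ref{MSmass}) grows quadratically.

For a black hole on an empty brane, assign $N=4S$ bits to the full bulk horizon. Equation (\ref{exact}) becomes
\begin{equation}\label{equi}
M=\frac12NT-\frac{2\lambda}{3}\int_{\mathcal B}V(1-W)\ <\ \frac12NT=2TS .
\end{equation}
The equipartition law is replaced by a strict inequality, and its defect is the missing bulk volume. The black string $dy^2+e^{-2y}ds^2_{\rm Schw}$ \cite{CHR} has $W=1$ and $M=2TS$. Its horizon is not compact, but the numerical results for large localized black holes indicate that $M/2TS\to1$ \cite{FW,ACPY}, so the constant should be optimal for compact horizons as well.

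The first law $dM=T\,dS$ \cite{FE} turns Eq.~(\ref{equi}) into $d(S/M^2)/dM<0$ along any smooth branch of solutions parametrized by $M>0$. If such a branch extends to infinite mass and approaches the Schwarzschild value of $S/M^2$, then $S>4\pi G_NM^2$ all along it.

As a leading-order check, which is not used in the proofs, consider a black hole of radius $r_h\ll1$. The five-dimensional Schwarzschild field deflects the ray starting at radius $r$, with $r_h\ll r\ll1$, by the angle $\pi r_h^2/8r^2$. At height $z$ that ray has moved inwards by $\pi r_h^2(z^2-1)/16r^2$, so a coordinate volume $\pi^2r_h^2(z^2-1)/4$ has been lost. Integration against $4z^{-5}dz$ gives $\int V(1-W)\simeq\pi^2r_h^2/4$. With $TS\simeq\pi^2r_h^2\lambda/3$, Eq.~(\ref{equi}) yields $M\simeq\frac32TS$, which is the five-dimensional Smarr relation.

Finally, we compare with the earlier definitions of the mass. For a star without horizons, Eqs.~(\ref{MSmass}) and (\ref{four2}) give
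\begin{equation}\label{weyl}
M_E\leq-\frac1\lambda\int_{\mathcal B}V\rho\Big(\rho+3p+\frac{\rho^2}{\lambda+\rho}\Big).
\end{equation}
The right side is strictly negative if $\rho\geq0$, $\rho+3p\geq0$ and $\rho\not\equiv0$. The Weyl term of Ref.~\cite{MS} therefore has a definite sign for every such star, and the mass of Refs.~\cite{Ling,Shey} exceeds the true mass by at least the magnitude of the right side of Eq.~(\ref{weyl}). In particular, no such star solves the field equations with $E_{\mu\nu}=0$ that follow from that mass by the entropic argument. This does not affect its use in homogeneous cosmology, where the system is not isolated.

\section{Conclusions and discussions}

We have studied the Komar mass of static isolated systems on an RS brane, using the bulk equations to control the Weyl term. For $\rho\geq(n-1)p$ the mass is given exactly by the horizon entropy, the brane matter and a non-negative volume deficit. This yields an upper bound that is saturated, among isolated systems, only by the RS vacuum. A second upper bound holds for arbitrary pressures and fixes the sign of the total Weyl contribution for ordinary stars. For a spin bulk, non-negative matter density is enough to make the mass non-negative, whatever the local behavior of $E_{\mu\nu}$. In particular, a black hole on an empty brane with a spin bulk obeys
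\begin{equation}
0<M<\frac{n-2}{n-3}\,TS .
\end{equation}

These results assume a static vacuum bulk, the RS tension and the fall-off (\ref{falloff}). They constrain all solutions in this class but do not establish their existence. Staticity is essential in Eq.~(\ref{riccati}), so rotation would require a new idea. It is also natural to expect the stronger lower bound $M\geq\frac32TS$ on the empty $3$-brane, with equality in the limit of small black holes. By dimensional analysis, this corresponds to the sign of the thermodynamic volume adopted in Ref.~\cite{FE}. We have not proved it.

\end{document}
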